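\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\Ndb}{{\mathbb N}}
\newcommand{\Kdb}{{\mathbb K}}
\newcommand{\nm}[1]{\Vert #1 \Vert}
\DeclareMathOperator{\oa}{oa}
\DeclareMathOperator{\Spec}{Sp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Weak compactness and the socle]{Operator algebras with discrete spectrum: Weak compactness and the socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Read showed that a semisimple modular annihilator operator algebra with a contractive approximate identity (cai) need not be weakly compact or nc-discrete. We show that every nonzero separable commutative radical operator algebra with a cai is the quotient of a commutative example of this kind by the closure of its socle. We also show that having dense socle, compactness, weak compactness and nc-discreteness are four different conditions on such algebras, even when there is a single accretive generator. In particular, there is a compact semisimple singly generated operator algebra with a cai whose socle is not dense. This answers a question of Blecher and Read.
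\end{abstract}

\maketitle

\section{Introduction}

By an {\em operator algebra} we mean a norm closed algebra of Hilbert space operators. It is {\em approximately unital} if it has a contractive approximate identity (cai). A Banach algebra $A$ is {\em compact} (resp.\ {\em weakly compact}) if for each $a \in A$ the map $x \mapsto axa$ is compact (resp.\ weakly compact) on $A$. An approximately unital operator algebra $A$ is {\em nc-discrete} if every open projection in $A^{**}$ lies in the multiplier algebra $M(A) = \{ \alpha \in A^{**} : \alpha A + A \alpha \subset A \}$. Our algebras will be commutative, and then the open projections are just the weak* limits of cais of closed ideals. For semisimple approximately unital operator algebras,
\begin{equation} \label{chain}
\text{dense socle} \; \Rightarrow \; \text{compact} \; \Rightarrow \; \text{weakly compact} \; \Rightarrow \; \text{nc-discrete};
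\end{equation}
see \cite[Proposition 8.7.7]{Pal} and \cite[Section 5]{ABR}.

A semisimple commutative Banach algebra is a modular annihilator algebra exactly when its Gelfand spectrum is discrete \cite[p.\ 400]{LN}. We use the term {\em sequence algebra} for a semisimple commutative operator algebra $A$ whose spectrum is discrete and countably infinite. These are the operator algebras which are natural Banach sequence algebras on $\Ndb$ in the sense of \cite[Section 4.1]{Dal}. The socle $A_{00}$ of $A$ consists of the elements with finitely supported Gelfand transform. We write $A_0$ for its closure. The quotient $A/A_0$ has no characters, so it is radical.

The main result of Blecher and Read in \cite{BRW} is that a semisimple approximately unital modular annihilator operator algebra may fail all of the conditions in (\ref{chain}). Their example is noncommutative and nonseparable. The strongest earlier result known to us is \cite[Theorem 1.1]{BRC}, where the same authors construct a sequence algebra with a cai, generated by $(2^{-j})$, which is not weakly compact and in which $A_0$ is a proper ideal with a cai. They also prove that a singly generated weakly compact sequence algebra has dense socle if $A_0$ has a bounded approximate identity, and they ask whether a bounded approximate identity, or a cai, for $A$ itself would suffice \cite[Corollary 1.3 and Remark 1.5]{BRC}. The last two arrows in (\ref{chain}) are known not to be reversible in general \cite[Section 6]{ABR}. However the semisimple examples given there are unital and infinite dimensional, so are not modular annihilator algebras.

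We go beyond these results in two directions. First, we show that {\em every} separable commutative radical operator algebra $R$ is completely isometrically isomorphic to $A/A_0$ for a separable sequence algebra $A$ (Theorem \ref{real}). If $R$ is nonzero and has a cai, then $A$ has a cai and fails all of the conditions in (\ref{chain}). If $R$ is singly generated, then any null sequence of distinct nonzero scalars may be prescribed as a generator of $A$.

Second, we show that no arrow in (\ref{chain}) can be reversed for singly generated sequence algebras with a cai. For the first arrow this answers the question above in the negative (Corollary \ref{cpt}). In fact there is a dichotomy (Theorem \ref{dich}). Let $(\lambda_j)$ be a null sequence of distinct points in the open right half plane, and consider the sequence algebras with an accretive generator having spectrum $\{ \lambda_j \} \cup \{ 0 \}$. If $\sum_j \re \lambda_j < \infty$ then they all have dense socle. Otherwise every possibility allowed by (\ref{chain}) occurs among them.

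We will use some standard facts about the closed algebra $\oa(g)$ generated by an operator $g$. If $g$ is {\em accretive}, that is $g + g^* \geq 0$, then the contractions $g(g+t)^{-1}$ form a cai for $\oa(g)$ as $t \to 0^+$. Suppose that $\Spec(g) = \{ \lambda_j \} \cup \{ 0 \}$ for a null sequence of distinct nonzero scalars. This set has connected complement, so the characters of $\oa(g)$ are the $\chi_j$ with $\chi_j(g) = \lambda_j$. By Runge's theorem the Riesz idempotent $e_j$ for $\lambda_j$ lies in $\oa(g)$, and $\chi_i(e_j) = \delta_{ij}$. Thus $\oa(g)$ is a sequence algebra as soon as it is semisimple.

\section{A modular annihilator algebra with a prescribed radical quotient} \label{quot}

As in \cite{BRW, BRC}, our algebra will lie in an $\ell^\infty$-sum of finite dimensional algebras. We obtain the summands from finite interpolation problems on small polydisks.

Let $x = (x_1, \ldots, x_d)$ be commuting quasinilpotent operators on a Hilbert space $H$, and let $U \subset \Cdb^d$ be the open polydisk of radius $\epsilon$ about $0$. The Taylor coefficients of $f \in H^\infty(U)$ satisfy $|\hat{f}(\alpha)| \leq \epsilon^{-|\alpha|} \nm{f}_\infty$, and
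\begin{equation} \label{dom}
\sum_{\alpha} \epsilon^{-|\alpha|} \nm{x^\alpha} \leq \prod_{i=1}^d \, \sum_{k=0}^\infty \epsilon^{-k} \nm{x_i^k} < \infty .
\end{equation}
So $f \mapsto f(x) = \sum_\alpha \hat{f}(\alpha) x^\alpha$ is a bounded homomorphism. Let $E$ be $H^\infty(U)$, viewed as a closed unital subalgebra of $B(H) \oplus^\infty C_b(U)$ via $f \mapsto (f(x), f)$. Thus
$$\nm{f}_E = \max \{ \nm{f(x)} , \, \sup_{z \in U} \nm{f(z)} \} , \qquad f \in M_k(E).$$

Let $(\mu_j)$ be a sequence of distinct points of $U$ on which no nonzero analytic function on $U$ vanishes identically. Let $E_m$ be the quotient of $E$ by the ideal of functions vanishing at $\mu_1, \ldots, \mu_m$. The quotient of an operator algebra by a closed ideal is completely isometrically isomorphic to an operator algebra \cite[Proposition 2.3.4]{BLM}. Hence $E_m$ is an operator algebra with an identity of norm $1$. Algebraically it consists of all functions on $\{ \mu_1, \ldots, \mu_m \}$.

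\begin{lemma} \label{montel}
For every $f \in M_k(E)$, the norm of the image of $f$ in $M_k(E_m)$ increases to $\nm{f}_E$ as $m \to \infty$.
\end{lemma}

\begin{proof}
These norms increase and are at most $\nm{f}_E$. Suppose that they are all less than $c$. Choose $f_m \in M_k(E)$ agreeing with $f$ at $\mu_1, \ldots, \mu_m$, with $\nm{f_m}_E < c$. By Montel's theorem a subsequence converges locally uniformly on $U$. Its limit agrees with $f$ at every $\mu_j$, so equals $f$. In particular $\sup_U \nm{f(z)} \leq c$. Along the subsequence the Taylor coefficients converge, and $\nm{\hat{f}_m(\alpha)} \leq c \, \epsilon^{-|\alpha|}$. By (\ref{dom}) and dominated convergence, $f_m(x) \to f(x)$ in norm. Hence $\nm{f(x)} \leq c$ too.
\end{proof}

Now let $R$ be a commutative radical operator algebra generated by a sequence $x = (x_1, x_2, \ldots)$. Write ${\mathcal P}$ for the polynomials without constant term in commuting variables $z_1, z_2, \ldots$.

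\begin{lemma} \label{asym}
There are finite dimensional semisimple commutative operator algebras $B_n$, each with an identity of norm $1$, and homomorphisms $\theta_n : {\mathcal P} \to B_n$, such that
\begin{equation} \label{lim}
\lim_n \, \nm{\theta_n(p)} = \nm{p(x)} , \qquad p \in M_k({\mathcal P}), \; k \in \Ndb .
\end{equation}
\end{lemma}

\begin{proof}
List as $p_1, p_2, \ldots$ the square matrices over ${\mathcal P}$ whose coefficients have rational real and imaginary parts. Given $n$, apply the construction above to $(x_1, \ldots, x_n)$, with $\epsilon = 1/n$ and with $(\mu_j)$ dense in $U$. Take $B_n = E_m$, and let $\theta_n$ be the map which sets $z_i = 0$ for $i > n$ and then passes to the quotient. By Lemma \ref{montel} we may choose $m$ so that
$$\nm{\theta_n(p_i)} \geq \nm{p_i(x)} - 1/n$$
whenever $i \leq n$ and $p_i$ involves only $z_1, \ldots, z_n$.

Any $p \in M_k({\mathcal P})$ involves finitely many variables and vanishes at $0$, so its supremum on the $n$th polydisk tends to $0$. Therefore $\limsup_n \nm{\theta_n(p)} \leq \nm{p(x)}$. This proves (\ref{lim}) for each $p_i$. Applying the upper bound to $p - p_i$, where $p_i$ has the same size as $p$, gives
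$$\liminf_n \, \nm{\theta_n(p)} \geq \nm{p_i(x)} - \nm{(p - p_i)(x)} .$$
Since $p_i(x)$ can be taken arbitrarily close to $p(x)$, we have (\ref{lim}) in general.
\end{proof}

Let $J$ be the $c_0$-sum of the $B_n$, an ideal in the $\ell^\infty$-sum $\oplus^\infty_n B_n$. Put $\theta(p) = (\theta_n(p))_n$, and define
$$A = \overline{\theta({\mathcal P}) + J} \; \subset \; \oplus^\infty_n B_n .$$
Let $q_m$ be the identity of $B_1 \oplus \cdots \oplus B_m$. These form a cai for $J$.

\begin{theorem} \label{real}
Let $R$ be a separable commutative radical operator algebra. There is a separable sequence algebra $A$, in which $A_0$ has a cai, such that $A/A_0 \cong R$ completely isometrically, and such that:
\begin{itemize}
\item[(1)] $A$ has a cai if and only if $R$ does.
\item[(2)] Multiplication by $a \in A$ is weakly compact on $A$ if and only if $a \in A_0$.
\item[(3)] If $R$ is nonzero and has a cai, then $A$ is neither weakly compact nor nc-discrete.
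\end{itemize}
\end{theorem}

\begin{proof}
Take $A$ as above; it is clearly separable. The norm of a matrix $(a_n)$ over $A$, taken modulo $J$, is $\limsup_n \nm{a_n}$. So by (\ref{lim}) the map $\theta(p) + J \mapsto p(x)$ extends to a completely isometric isomorphism of $A/J$ onto $R$.

The characters of the algebras $B_n$ give characters of $A$ which separate points, so $A$ is semisimple. Each of them is isolated, since it is the only character which is nonzero on the corresponding minimal idempotent of $B_n$. Any other character would vanish on $J$ and induce a character of $R$, which is impossible. Thus $A$ is a sequence algebra and $A_0 = J$.

(1) A cai passes to quotients. Conversely, suppose that $R$ has a cai, and let a finite set $F \subset A$ and $\epsilon > 0$ be given. Choose $u \in A$ with $\nm{u + J} < 1$ and $\nm{ua - a + J} < \epsilon$ for $a \in F$. For large $m$ the element $v = q_m + u - q_m u$ is a contraction, and
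$$\nm{va - a} = \sup_{n > m} \, \nm{u_n a_n - a_n} < \epsilon , \qquad a \in F .$$

(2) Let $q \in A^{**}$ be the weak* limit of $(q_m)$, an open projection. We claim that
\begin{equation} \label{qa}
a \in A , \; \; qa \in A \quad \Longrightarrow \quad a \in J .
\end{equation}
Indeed $qa$ is then the weak limit in $A$ of the elements $q_m a \in J$. So it lies in $J$, and it has the same coordinates as $a$. If multiplication by $a$ is weakly compact then $A^{**} a \subset A$, so $a \in J$ by (\ref{qa}). Conversely, multiplication by an element of $J$ is a norm limit of finite rank maps.

(3) The squares of a cai for $R$ also form a cai, so there is an $a \in A$ with $a^2 \notin J$. By (2), $A$ is not weakly compact. By (\ref{qa}), $q \notin M(A)$.
\end{proof}

\begin{corollary} \label{single}
Suppose that $R = \oa(T)$ for a quasinilpotent operator $T$, and that $(\lambda_j)$ is a null sequence of distinct nonzero scalars. Then in Theorem {\rm \ref{real}} one may take $A = \oa(g)$, where $g$ has Gelfand transform $(\lambda_j)$ and $g + A_0$ corresponds to $T$.
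\end{corollary}

\begin{proof}
Repeat the proof of Lemma \ref{asym} with one variable $z$ and with $x = T$. At the $n$th stage let $(\mu_j)$ be the tail of $(\lambda_j)$ which has not yet been used, and let the radius of $U$ be $2 \max_j |\mu_j|$. Since $\mu_j \to 0 \in U$, Lemma \ref{montel} applies. Each stage uses a nonempty initial segment of the tail. So the radii tend to $0$, and each $\lambda_j$ is used exactly once. The proof of Theorem \ref{real} is unchanged, and $g = \theta(z)$ has Gelfand transform $(\lambda_j)$. Its Riesz idempotents are the minimal idempotents of $A$, and they lie in $\oa(g)$. Hence $J \subset \oa(g)$, and $A = \oa(g)$.
\end{proof}

{\bf Remarks.} 1) \ The Volterra operator $(Vf)(s) = \int_0^s f$ on $L^2(0,1)$ is compact, one-to-one, quasinilpotent and accretive. Taking $T = V$ and $\lambda_j = 2^{-j}$ gives an algebra with the properties quoted from \cite{BRC} in the introduction.

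2) \ Separability cannot simply be dropped from Theorem \ref{real}, even if uncountable discrete spectra are allowed. Each element of a semisimple commutative Banach algebra with discrete spectrum has countable support. So $rR$ has cardinality at most $2^{\aleph_0}$, for each $r$ in any quotient $R$. This fails for the constant function $r = V$ in $R = C(X, \oa(V))$, if the compact space $X$ is large enough.

\section{A compact semisimple operator algebra whose socle is not dense} \label{ext}

Henceforth $(\lambda_j)$ is a null sequence of distinct scalars with $\re \lambda_j > 0$, and $\Lambda = \{ \lambda_j : j \in \Ndb \} \cup \{ 0 \}$. We begin with an obstruction, which comes from the usual argument with tails of a Blaschke product.

\begin{proposition} \label{blas}
Suppose that $\sum_j \re \lambda_j < \infty$. If $g$ is accretive, $\Spec(g) = \Lambda$, and $A = \oa(g)$ is semisimple, then $A$ has dense socle.
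\end{proposition}

\begin{proof}
Let $\Pi$ be the closed right half plane together with $\infty$. The products
$$b_n(z) = \prod_{j > n} \frac{z - \lambda_j}{z + \overline{\lambda_j}} = \prod_{j > n} \Bigl( 1 - \frac{2 \re \lambda_j}{z + \overline{\lambda_j}} \Bigr)$$
converge uniformly on compact subsets of $\Pi \setminus \{ 0 \}$. They are bounded by $1$, and $b_n \to 1$ uniformly on such sets. Let $f(z) = z/(1+z)$. Then $f b_n$ is continuous on $\Pi$, analytic in its interior and zero at $0$, and $f b_n \to f$ uniformly on $\Pi$.

Von Neumann's inequality for the contraction $(1-g)(1+g)^{-1}$ gives a contractive functional calculus $h \mapsto h(g) \in A$ for functions $h$ of this kind, with $\chi_j(h(g)) = h(\lambda_j)$. Thus $(f b_n)(g) \in A_{00}$, so $f(g) \in A_0$. Hence $g = (1+g) f(g) \in A_0$.
\end{proof}

For the rest of this section we assume that $\sum_j \re \lambda_j = \infty$. Nikol'skii proved that every compact quasinilpotent operator on a separable Hilbert space has a compact extension with a complete system of eigenvectors \cite{Nik}. That result is the model for Theorem \ref{nik} below. To obtain a cai we must also make the extension accretive, and for this we work on half disks.

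Let $\Omega_\epsilon = \{ z : |z| < \epsilon, \, \re z > 0 \}$, and let $M(\epsilon)$ be the closure of the polynomials in $L^2(\partial \Omega_\epsilon, |dz|)$. Multiplication by $z$ on $M(\epsilon)$ is accretive and has norm at most $\epsilon$. By Cauchy's formula, evaluation at a point $\lambda \in \Omega_\epsilon$ extends to a bounded functional $f \mapsto f(\lambda)$ on $M(\epsilon)$.

\begin{lemma} \label{uniq}
If $f \in M(\epsilon)$ and $f(\lambda_j) = 0$ for all large $j$, then $f = 0$.
\end{lemma}

\begin{proof}
Let $\varphi$ map the unit disk conformally onto $\Omega_\epsilon$. The boundary is a rectifiable Jordan curve, so $\varphi' \in H^1$ and arc length corresponds to $|\varphi'| \, d\theta$ \cite[Chapter 3]{Dur}. Hence $p \mapsto (p \circ \varphi) (\varphi')^{1/2}$ extends from the polynomials to a multiple of an isometry from $M(\epsilon)$ into $H^2$. The image of $f$ vanishes at $w_j = \varphi^{-1}(\lambda_j)$ for large $j$. By Schwarz reflection $\varphi^{-1}$ extends conformally to a neighborhood of $0$, so $1 - |w_j|$ is comparable to $\re \lambda_j$. Thus $\sum_j (1 - |w_j|) = \infty$. Since the zeros of a nonzero function in $H^2$ satisfy the Blaschke condition, $f = 0$.
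\end{proof}

Fix a one-to-one, compact, quasinilpotent, accretive operator $T$ on a Hilbert space $H \neq (0)$. The next lemma rests on the energy identity for a contraction semigroup, which is familiar from dilation theory \cite{NF}.

\begin{lemma} \label{vec}
There is a countable set $\Xi \subset H$ with dense span such that, for all $\xi \in \Xi$ and $\epsilon > 0$, the map $p \mapsto p(T) \xi$ on polynomials extends to a compact operator from $M(\epsilon)$ to $H$.
\end{lemma}

\begin{proof}
Let $D = (T + T^*)^{1/2}$. If $T^* h = 0$ then $Dh = 0$, so $Th = 0$ and $h = 0$. Thus the compact operator $T$ has dense range, and $H$ is separable. Let $H'$ be the orthogonal complement of $\{ T^k D \eta : k \geq 0, \, \eta \in H \}$. It is invariant under $T^*$, and $D = 0$ on $H'$, so $T = -T^*$ there. Hence $H'$ reduces $T$, and $T|_{H'}$ is normal and quasinilpotent, so is zero. Therefore $H' = (0)$. Let $\Xi$ consist of the vectors $T^k D \eta$ with $k \geq 1$ and $\eta$ in a countable dense subset of $H$. Since $T$ has dense range, $\Xi$ has dense span. Since $T^k$ is compact, it remains only to show that $p \mapsto p(T) D \eta$ is bounded for the norm of $M(\epsilon)$.

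For $h \in H$ we have $\frac{d}{dt} \nm{e^{-tT^*} h}^2 = - \nm{D e^{-tT^*} h}^2$, and so
$$\int_0^\infty \nm{D e^{-tT^*} h}^2 \, dt \leq \nm{h}^2 .$$
Let $0 < s < \epsilon/2$. Since $(iy + s + T^*)^{-1} = \int_0^\infty e^{-(iy + s)t} e^{-tT^*} \, dt$, Plancherel's theorem gives
\begin{equation} \label{plan}
\int_{-\infty}^\infty \nm{D (iy + s + T^*)^{-1} h}^2 \, dy \leq 2 \pi \nm{h}^2 .
\end{equation}
The spectrum of $T + s$ is $\{ s \} \subset \Omega_\epsilon$, so
$$\langle p(T+s) D \eta , h \rangle = \frac{1}{2 \pi i} \int_{\partial \Omega_\epsilon} p(z) \, \langle \eta , D (\bar{z} - s - T^*)^{-1} h \rangle \, dz .$$
On the straight part of the boundary we use (\ref{plan}). On the semicircle $|\bar{z} - s| \geq \epsilon/2$, so the resolvent is bounded there independently of $s$. The Cauchy--Schwarz inequality now gives $\nm{p(T+s) D \eta} \leq C \nm{p}_{M(\epsilon)} \nm{\eta}$, with $C$ independent of $s$ and $p$. Let $s \to 0$.
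\end{proof}

\begin{theorem} \label{nik}
With $T$ and $(\lambda_j)$ as above, there is a compact accretive operator $S$ on a Hilbert space $K$, with $\Spec(S) = \Lambda$, and there are nonzero vectors $v_j$ with $S v_j = \lambda_j v_j$, such that the $v_j$ span a dense subspace of $K$, and the restriction of $S$ to
$$K_0 = \bigcap_m \, \overline{\spn} \{ v_j : j \geq m \}$$
is similar to $T$.
\end{theorem}

\begin{proof}
Let $(\xi_n)$ be a sequence in $\Xi$ in which each element occurs infinitely often. We divide $\Ndb$ into consecutive nonempty finite intervals $I_n$ as follows. Suppose that $I_1, \ldots, I_{n-1}$ have been chosen. Let $\epsilon_n$ be twice the maximum of $|\lambda_j|$ over the remaining indices $j$. Let ${\mathcal M}_n = M(\epsilon_n)$, and let $Z_n$ be multiplication by $z$ on ${\mathcal M}_n$. Put $\kappa_n = n \nm{1}_{{\mathcal M}_n}$. By Lemma \ref{vec} there is a compact operator $X_n : {\mathcal M}_n \to H$ with
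$$X_n p = \kappa_n \, p(T) \xi_n , \qquad X_n Z_n = T X_n .$$
By Lemma \ref{uniq}, the subspaces of functions vanishing at the first $m$ of the remaining $\lambda_j$ decrease to $(0)$ as $m \to \infty$. As $X_n$ is compact, its norm on these subspaces tends to $0$. So we may choose $I_n$ such that
$$\nm{X_n |_{{\mathcal N}_n}} \leq 2^{-n} , \quad \text{where} \quad {\mathcal N}_n = \{ f \in {\mathcal M}_n : f(\lambda_j) = 0 \text{ for } j \in I_n \} .$$
Note that $\epsilon_n \to 0$, that ${\mathcal N}_n$ is invariant under $Z_n$, and that ${\mathcal L}_n = {\mathcal M}_n \ominus {\mathcal N}_n$ has dimension $|I_n|$.

Write ${\mathcal M}, {\mathcal N}, {\mathcal L}$ for the Hilbert space direct sums of these spaces, and let $Z = \oplus_n Z_n$. The formula $X((f_n)) = \sum_n X_n f_n$ defines a bounded operator $X : {\mathcal N} \to H$, with $XZ = TX$ on ${\mathcal N}$. Hence
$$\Gamma = \{ (Xf, f) : f \in {\mathcal N} \}$$
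is a closed subspace of $H \oplus {\mathcal M}$ which is invariant under $T \oplus Z$. Let $K = (H \oplus {\mathcal M})/\Gamma$, let $\pi$ be the quotient map, and define $S$ by $S \pi = \pi (T \oplus Z)$. Then $S$ is unitarily equivalent to the compression of $T \oplus Z$ to $\Gamma^\perp$, so it is accretive.

The space $H \oplus {\mathcal M}$ is the algebraic direct sum of $\Gamma$ and $H \oplus {\mathcal L}$. So $\pi$ restricts to a bicontinuous isomorphism of $H \oplus {\mathcal L}$ onto $K$. As a map from $H \oplus {\mathcal L}$ to $H \oplus {\mathcal M}$ the operator $T \oplus Z$ is compact, because $T$ is compact, each ${\mathcal L}_n$ is finite dimensional, and $\nm{Z_n} \leq \epsilon_n \to 0$. Thus $S$ is compact. Also $\pi(H)$ is a closed invariant subspace on which $S$ is similar to $T$. On $K/\pi(H) \cong \oplus_n {\mathcal M}_n/{\mathcal N}_n$, the operator induced by $S$ is a direct sum of blocks, the $n$th of which has norm at most $\epsilon_n$ and spectrum $\{ \lambda_j : j \in I_n \}$. It follows that $\Spec(S) \subset \Lambda$.

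Define $Y_n : {\mathcal M}_n \to K$ by $Y_n f = \pi(X_n f, f)$. Then $S Y_n = Y_n Z_n$, and the kernel of $Y_n$ is ${\mathcal N}_n$. For $j \in I_n$ choose a polynomial $\ell_j$ with $\ell_j(\lambda_i) = \delta_{ij}$ for $i \in I_n$, and set $v_j = Y_n \ell_j \neq 0$. Since $(z - \lambda_j) \ell_j \in {\mathcal N}_n$ we have $S v_j = \lambda_j v_j$. So $\Spec(S) = \Lambda$. Moreover
$$\spn \{ v_j : j \in I_n \} = Y_n({\mathcal M}_n) = Y_n({\mathcal L}_n) \subset \pi(H \oplus {\mathcal L}_n) .$$
Therefore $K_0 \subset \bigcap_m \pi(H \oplus (\oplus_{n \geq m} {\mathcal L}_n)) = \pi(H)$. On the other hand, $Y_n(1/\kappa_n) = \pi(\xi_n, 1/\kappa_n)$ is within $1/n$ of $\pi(\xi_n, 0)$. Each element of $\Xi$ equals $\xi_n$ for arbitrarily large $n$, so $\pi(\Xi) \subset K_0$. Thus $K_0 = \pi(H)$. Finally, the closed span of all the $v_j$ contains $\pi(H)$ and each $Y_n({\mathcal M}_n)$. Hence it contains each $\pi({\mathcal M}_n)$, and so it equals $K$.
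\end{proof}

\begin{corollary} \label{cpt}
The algebra $A = \oa(S)$ is a compact sequence algebra with a cai, and its socle is not dense.
\end{corollary}

\begin{proof}
There is a cai since $S$ is accretive. We have $a v_j = \chi_j(a) v_j$ for $a \in A$, and the $v_j$ have dense span, so $A$ is semisimple. Each $a \in A$ is a compact operator, so $x \mapsto axa$ is a norm limit of finite rank maps on $B(K)$. Thus $A$ is compact. An element of $A_{00}$ annihilates $v_j$ for all large $j$, so it annihilates $K_0$. The same then holds for every element of $A_0$. But $S|_{K_0}$ is similar to $T \neq 0$, so $S \notin A_0$.
\end{proof}

Taking $T = V$ and $\lambda_j = 1/j$, for instance, we obtain a negative answer to the question in \cite[Remark 1.5]{BRC}.

\medskip

{\bf Remark.} The invariant subspace $K_0$ contains no eigenvector of $S$. So $iS$ is a compact dissipative operator with a complete system of eigenvectors which does not admit spectral synthesis in the sense of \cite{Mar}.

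\section{Three complementary examples} \label{three}

We continue to assume that $\sum_j \re \lambda_j = \infty$, and we fix the operator $S$ which Theorem \ref{nik} produces from the Volterra operator $V$. From now on we write $H$ for $K_0$, $T$ for $S|_H$, and $P$ for the orthogonal projection of $K$ onto $H$. Thus $T$ is accretive and is similar to $V$.

By the definition of $K_0$, we can divide $\Ndb$ into consecutive finite intervals $F_n$ such that $\spn \{ v_j : j \in F_n \}$ comes within $1/n$ of each of the first $n$ terms of a fixed dense sequence in $H$. The orthogonal projections onto these spans converge strongly to $P$. This is clear on $H$. On $H^\perp$ it holds because they are dominated by the projections onto the closed spans of the tails of $(v_j)$, which decrease to $P$.

Choose a subsequence $(\sigma_n)$ of $(F_n)$ which omits infinitely many of the intervals. Let $G_n = \spn \{ v_j : j \in \sigma_n \}$, and let $P_n$ be the orthogonal projection onto $G_n$. Since $S$ is compact, we may choose the subsequence so that
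\begin{equation} \label{conv}
\nm{P_n T - T} \leq 2^{-n} , \qquad \nm{S P_n - T P} \to 0 .
\end{equation}
Let $K'$ be the closed span of the $v_j$ with $j \notin \bigcup_n \sigma_n$. It contains $H$, because infinitely many intervals were omitted. Put
$$S' = S|_{K'} , \quad C_n = S|_{G_n} , \quad U_n = P_n T , \quad \Delta_n = n (C_n U_n - U_n T) .$$
Here $U_n$ and $\Delta_n$ map $H$ into $G_n$. If $W_n = n(U_n - T) : H \to K$, then
\begin{equation} \label{wn}
\nm{W_n} \leq n 2^{-n} , \qquad \Delta_n = S W_n - W_n T .
\end{equation}
Let $C = \oplus_n C_n$ on $G = \oplus_n G_n$. By (\ref{wn}) the column $\Delta = (\Delta_n)_n$ is a compact operator from $H$ to $G$. Our three generators are
$$g_1 = S' \oplus \begin{bmatrix} C & \Delta \\ 0 & T \end{bmatrix} , \qquad
g_2 = S' \oplus \bigoplus_n \begin{bmatrix} C_n & \Delta_n \\ 0 & T \end{bmatrix} , \qquad
g_3 = S' \oplus C .$$
The corners add weighted difference terms to the norm. This is a standard device, seen for example in Lipschitz algebras and in Feinstein's sequence algebra \cite[Section 4.1]{Dal}.

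Let $g$ be one of these operators, and let $A = \oa(g)$. Each $a \in A$ has diagonal entries $a' \in B(K')$ and $a_n \in B(G_n)$. We put $a_\infty = a'|_H \in B(H)$. If $g$ is $g_1$ or $g_2$, then the remaining diagonal entries of $a$ equal $a_\infty$, and the entry of $a$ in the position of $\Delta_n$ is
\begin{equation} \label{dn}
d_n(a) = n (a_n U_n - U_n a_\infty) .
\end{equation}
In all three cases
\begin{equation} \label{ainf}
\nm{a_n P_n - a_\infty P} \to 0 , \qquad a \in A .
\end{equation}
Each of these assertions holds for polynomials in $g$ without constant term, the last by (\ref{conv}), and passes to norm limits. From (\ref{dn}) we obtain the product rule
\begin{equation} \label{leib}
d_n(ab) = a_n \, d_n(b) + d_n(a) \, b_\infty .
\end{equation}

\begin{lemma} \label{sim}
Each $g_i$ is similar to an accretive operator, has spectrum $\Lambda$, and generates a semisimple algebra.
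\end{lemma}

\begin{proof}
By (\ref{wn}) the maps $(v,h) \mapsto (v + W_n h, h)$ from $G_n \oplus H$ to $K \oplus K$ are bounded and bounded below, uniformly in $n$. They intertwine the $n$th matrix block of $g_2$ with $S \oplus S$, since
$$C_n v + \Delta_n h + W_n T h = S(v + W_n h) .$$
In the same way $((v^{(n)})_n, h) \mapsto ((v^{(n)} + W_n h)_n, h)$ is an isomorphic embedding of $G \oplus H$ in a direct sum of copies of $K$, and it intertwines the matrix block of $g_1$ with a direct sum of copies of $S$. So each of $g_1, g_2, g_3$ is similar to the restriction of a direct sum of copies of $S$ to a closed invariant subspace. Such a restriction is accretive. Its spectrum lies in $\Lambda$, since $\Lambda$ has connected complement. Each $\lambda_j$ is an eigenvalue of $S'$ or of some $C_n$, and hence of $g_i$. Thus $\Spec(g_i) = \Lambda$.

The operators $a'$ and $a_n$ multiply each $v_j$ in their domains by $\chi_j(a)$. If $\chi_j(a) = 0$ for all $j$ then $a'$ and all $a_n$ vanish. Then $a_\infty = 0$, and $a = 0$ by (\ref{dn}).
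\end{proof}

\begin{lemma} \label{unif}
Let $g$ be $g_1$ or $g_2$. There are constants $\gamma_n \to 0$ such that
\begin{equation} \label{key}
\nm{(ag)_n P_n - a_\infty T P} \leq \gamma_n \nm{a} , \qquad a \in A .
\end{equation}
\end{lemma}

\begin{proof}
Since $a_\infty$ commutes with $T$, the operator on the left equals
$$a_n (C_n P_n - U_n P) + \tfrac{1}{n} \, d_n(a) P + (U_n - T) a_\infty P .$$
So we may take $\gamma_n = \nm{S P_n - U_n P} + 1/n + 2^{-n}$, which tends to $0$ by (\ref{conv}).
\end{proof}

In both of these cases we will use the elements $y_n = \frac{1}{n} \sum_{j \in \sigma_n} e_j$ of $A$. All entries of $y_n$ vanish except for $(y_n)_n = \frac{1}{n} I$ and $d_n(y_n) = U_n$. Hence $(y_n)$ is bounded, and
\begin{equation} \label{yn}
d_n(g^2 y_n) = S^2 P_n T \to T^3 \neq 0 , \qquad d_m(g^2 y_n) = 0 \; \text{ if } m \neq n ,
\end{equation}
the convergence being in norm.

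\begin{proposition} \label{ex1}
The algebra $A = \oa(g_1)$ is weakly compact but is not compact.
\end{proposition}

\begin{proof}
Write $g = g_1$, and let $d(a) : H \to G$ be the column $(d_n(a))_n$. The elements of $A$ whose multiplication operators are weakly compact form a closed ideal. So for the first assertion it suffices to show that each of the maps
$$a \mapsto (ag)' , \qquad a \mapsto d(ag) , \qquad a \mapsto ((ag)_n P_n)_n \in \ell^\infty(B(K))$$
is weakly compact. If $k$ is a compact Hilbert space operator, then $x \mapsto xk$ is weakly compact. Indeed its range is isomorphic to a Hilbert space if $k$ has finite rank, and the general case follows by approximation. This deals with the first two maps, since
$$(ag)' = a' S' , \qquad d(ag) = (\oplus_n a_n) \Delta + d(a) T ,$$
and $S'$, $\Delta$ and $T$ are compact. In the third map, replace each coordinate after the $m$th by $a_\infty T P$. The resulting map is weakly compact for the same reason, and by (\ref{key}) it converges in norm to the third map as $m \to \infty$.

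For each $j$ we have $\chi_j(g^2 y_n) = 0$ for large $n$. By semisimplicity, the only possible norm cluster point of $(g^2 y_n)$ is $0$, and this is excluded by (\ref{yn}). So $x \mapsto gxg$ is not compact.
\end{proof}

\begin{proposition} \label{ex2}
The algebra $A = \oa(g_2)$ is not weakly compact, but $eA \subset A$ for every idempotent $e \in A^{**}$.
\end{proposition}

\begin{proof}
Write $g = g_2$. For a polynomial $p$ without constant term, $d_n(p(g)) = p(S) W_n - W_n \, p(T) \to 0$. Hence $\nm{d_n(a)} \to 0$ for every $a \in A$. The $y_n$ lie in different direct summands, so the sums $s_m = y_1 + \cdots + y_m$ are bounded. If $(g^2 s_m)$ had a weak cluster point $x \in A$, then by (\ref{yn}) we would have $d_n(x) = S^2 P_n T$ for all $n$, and this does not tend to $0$. So $A$ is not weakly compact.

By Lemma \ref{sim}, $A$ is isomorphic to a commutative operator algebra with a cai, so $A^{**}$ is commutative and unital. The homomorphisms taking $a$ to $a'$, $a_n$ and $a_\infty$ extend to weak* continuous homomorphisms on $A^{**}$. The maps $d_n$ also have weak* continuous extensions. We keep the same notation for all of these. Then (\ref{dn}), (\ref{leib}) and (\ref{key}) remain valid on $A^{**}$.

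Write $\Kdb$ for the compact operators. By (\ref{ainf}) and the first paragraph, the map
$$\iota(a) = \bigl( a' , \, (a_n P_n - a_\infty P)_n , \, (d_n(a))_n \bigr)$$
is a Banach space isomorphism of $A$ onto a closed subspace of
$${\mathcal Y} = \Kdb(K') \oplus c_0(\Kdb(K)) \oplus c_0(\Kdb(H,K)) .$$
We have ${\mathcal Y}^{**} = B(K') \oplus \ell^\infty(B(K)) \oplus \ell^\infty(B(H,K))$, and $\iota^{**}$ is given by the same formula as $\iota$. An element of $A^{**}$ lies in $A$ exactly when its image under $\iota^{**}$ lies in ${\mathcal Y}$. Let $\alpha \in A^{**}$. Then $(\alpha g)' = \alpha' S'$ is compact. The operators $(\alpha g)_n P_n - \alpha_\infty T P$ are compact, and they tend to $0$ by (\ref{key}). Each $d_n(\alpha g)$ has finite rank. We conclude that $\alpha g \in A$ provided that $\nm{d_n(\alpha g)} \to 0$.

Now let $e \in A^{**}$ be idempotent. Then $e_\infty$ is an idempotent commuting with $T$, so its range and kernel are complementary invariant subspaces for $T$. The closed invariant subspaces of the Volterra operator are totally ordered by inclusion \cite{Don}, so $e_\infty$ is $0$ or $I$. Also $1_\infty = I$, since $T$ has dense range. Replacing $e$ by $1 - e$ if necessary, we may assume that $e_\infty = 0$. Applying (\ref{leib}) to $eg = (eg)e$, and then using (\ref{key}), we get
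$$\nm{d_n(eg)} = \nm{(eg)_n \, d_n(e)} \leq \gamma_n \nm{e}^2 \to 0 .$$
Thus $eg \in A$. Since $g$ generates $A$, it follows that $eA \subset A$.
\end{proof}

\begin{proposition} \label{ex3}
The algebra $A = \oa(g_3)$ has a cai and is not nc-discrete.
\end{proposition}

\begin{proof}
There is a cai since $g = g_3$ is accretive. The sum of the $e_j$ for $j \in \sigma_1 \cup \cdots \cup \sigma_m$ is the orthogonal projection onto $G_1 \oplus \cdots \oplus G_m$. These projections form a cai for the closed ideal which they generate. Their weak* limit $q \in A^{**}$ is therefore an open projection. If $a = qg$ were in $A$, then $a' = 0$ and $a_n = C_n$ for all $n$. By (\ref{ainf}) this would force $S P_n \to 0$, contradicting (\ref{conv}). So $q \notin M(A)$.
\end{proof}

We now drop the assumption on $\sum_j \re \lambda_j$ and collect the results of the last two sections.

\begin{theorem} \label{dich}
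Let $(\lambda_j)$ be a null sequence of distinct scalars with positive real parts. Let ${\mathcal C}$ be the class of semisimple algebras $\oa(g)$ with $g$ accretive and $\Spec(g) = \{ \lambda_j \} \cup \{ 0 \}$. Every member of ${\mathcal C}$ is a commutative modular annihilator algebra with a cai. If $\sum_j \re \lambda_j < \infty$, then every member of ${\mathcal C}$ has dense socle. If $\sum_j \re \lambda_j = \infty$, then ${\mathcal C}$ contains algebras of each of the following five kinds:
\begin{itemize}
\item[(1)] having dense socle;
\item[(2)] compact, but without dense socle;
\item[(3)] weakly compact, but not compact;
\item[(4)] nc-discrete, but not weakly compact;
\item[(5)] not nc-discrete.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion follows from the facts at the end of the introduction, and the convergent case is Proposition \ref{blas}. Suppose that the series diverges. The diagonal operator $(\lambda_j)$ on $\ell^2$ generates $c_0$, which gives (1). Corollary \ref{cpt} gives (2). Lemma \ref{sim} and Proposition \ref{ex3} give (5).

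For (3) and (4), use Lemma \ref{sim} to replace $g_1$ and $g_2$ by similar accretive operators. These generate members of ${\mathcal C}$. The properties in Propositions \ref{ex1} and \ref{ex2} are preserved by Banach algebra isomorphisms. So the first of the two algebras is as in (3). The second is not weakly compact, and every projection in its bidual is a multiplier, so it is nc-discrete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} M. Almus, D. P. Blecher and C. J. Read, {\em Ideals and hereditary subalgebras in operator algebras}, Studia Math. {\bf 212} (2012), 65--93; arXiv:1206.3466.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, {\em Operator algebras and their modules: an operator space approach}, Oxford Univ. Press, Oxford, 2004.

\bibitem{BRW} D. P. Blecher and C. J. Read, {\em Operator algebras with contractive approximate identities: Weak compactness and the spectrum}, J. Funct. Anal. {\bf 267} (2014); arXiv:1407.1349.

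\bibitem{BRC} D. P. Blecher and C. J. Read, {\em Operator algebras with contractive approximate identities: A large operator algebra in $c_0$}, Trans. Amer. Math. Soc. {\bf 368} (2016); arXiv:1309.2023. (Numbering refers to the arXiv version.)

\bibitem{Dal} H. G. Dales, {\em Banach algebras and automatic continuity}, Oxford Univ. Press, Oxford, 2000.

\bibitem{Don} W. F. Donoghue, {\em The lattice of invariant subspaces of a completely continuous quasi-nilpotent transformation}, Pacific J. Math. {\bf 7} (1957), 1031--1035.

\bibitem{Dur} P. L. Duren, {\em Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem{LN} K. B. Laursen and M. M. Neumann, {\em An introduction to local spectral theory}, Oxford Univ. Press, Oxford, 2000.

\bibitem{Mar} A. S. Markus, {\em The problem of spectral synthesis for operators with point spectrum}, Math. USSR-Izv. {\bf 4} (1970), 670--696.

\bibitem{Nik} N. K. Nikol'skii, {\em Complete extensions of Volterra operators}, Math. USSR-Izv. {\bf 3} (1969), 1271--1276.

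\bibitem{Pal} T. W. Palmer, {\em Banach algebras and the general theory of $*$-algebras, Vol.\ I}, Cambridge Univ. Press, Cambridge, 1994.

\bibitem{NF} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, {\em Harmonic analysis of operators on Hilbert space}, 2nd ed., Springer, New York, 2010.

\end{thebibliography}

\end{document}
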